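\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Double Dimer Formula for Super Markov Numbers]{A Short Proof of the Signed Double Dimer Formula for Super Markov Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Musiker showed that each super Markov number is a signed count of double dimer covers of a snake graph. We derive this theorem directly from the super Ptolemy relations. Flipping the edges crossed by an arc, in order, produces the same recurrence as adding the tiles of its snake graph, in order, and the signs come from a telescoping product.
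\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Penner and Zeitlin \cite{PZ19} gave coordinates on decorated super Teichm\"uller space, together with super Ptolemy relations describing how they change under a flip. On the once-punctured torus, studied in \cite{HPZ23}, these relations deform the Markov numbers into the \emph{super Markov numbers}. An ordinary Markov number counts the perfect matchings of a snake graph \cite{Pro20}. The main theorem of Musiker's paper \cite{Mus25} says that its nilpotent correction is a signed count of double dimer covers of the same graph. Bittmann, Jouteur, Kantarc{\i} O\u{g}uz, Molander and Y{\i}ld{\i}r{\i}m \cite{BJKMY26} have since used continued fractions to show that the correction is positive. For the signed formula itself, the proof in \cite{Mus25} is the only earlier one we know.

That proof rests on the double dimer expansion for polygons due to Musiker, Ovenhouse and Zhang \cite{MOZ22,MOZ23}. The expansion is stated for a \emph{default orientation} of the edges and a \emph{positive ordering} of the odd variables, and the orientation lifted from the torus is usually not the default one. Musiker therefore decomposes the lifted polygon into fans using a Christoffel word, converts one orientation into the other, computes the resulting ordering as a shuffle, and sorts out the signs by cases.

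Here we give a proof that needs neither the polygon expansion nor this conversion. We flip the edges crossed by the arc one after another, always keeping the next edge in its original orientation. Each flip then acts on a single odd quantity by a sign and a shift. This gives a linear recurrence, and the double dimer covers satisfy the same recurrence because the last edge of a snake graph is used twice, once, or not at all. On the torus, the sign of a cycle telescopes to a product of two signs, one for each end tile.

Several ingredients have precedents. Comparing Ptolemy relations with matchings is the classical strategy of \cite{Pro20,MS10}, and recurrences for double dimer covers of snake graphs appear in \cite[Section 5]{MOZ22}. Correcting orientations one triangle at a time, and rescaling odd variables to clear square roots, are devices from \cite{MOZ21}. Our linear step may be viewed as a scalar form of the matrix products of \cite{MOZ23}. What we add is the observation that a single local rule, equation \eqref{eq:odd} below, covers every orientation, so that the whole theorem reduces to one short recurrence.

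Section \ref{sec:prelim} recalls the definition of super $\lambda$-lengths, which is our only outside input. Section \ref{sec:markov} states the theorem and Section \ref{sec:proof} proves it. Section \ref{sec:further}, which is not needed for the theorem, treats arbitrary initial $\lambda$-lengths and an annulus.

\section{Preliminaries}\label{sec:prelim}

We use the coordinates of \cite{PZ19} with the conventions of \cite[Section 4]{MOZ21} and \cite{Mus25}. Each edge of a triangulation carries an orientation and an even element with positive body, its \emph{$\lambda$-length}. Each triangle carries an odd element, its \emph{$\mu$-invariant}. Even elements are central, while odd elements anticommute and square to zero. There are two moves on these data.

A \emph{sign change} negates the $\mu$-invariant of one triangle and reverses its three sides.

A \emph{flip} takes place in the quadrilateral around an edge $t\to h$. Let $r$ and $\ell$ be the vertices to the right and to the left of this edge, and name the $\lambda$-lengths and $\mu$-invariants as in Figure \ref{fig:flip}. The flip replaces $t\to h$ by $r\to\ell$, reverses the side $\ell h$, and determines the new values by the \emph{super Ptolemy relations}
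\begin{equation}\label{eq:ptolemy}
\begin{gathered}
ef=ac+bd+\sqrt{abcd}\;\nu_r\nu_\ell,\\
\sqrt{ef}\;\nu_t=\sqrt{ac}\;\nu_r+\sqrt{bd}\;\nu_\ell,\qquad
\sqrt{ef}\;\nu_h=\sqrt{bd}\;\nu_r-\sqrt{ac}\;\nu_\ell .
\end{gathered}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
\foreach \s in {0,6.5}{
\begin{scope}[shift={(\s,0)}]
\draw (0,0)--(1.7,1.3)--(3.4,0)--(1.7,-1.3)--cycle;
\node[left] at (0,0) {$t$};
\node[right] at (3.4,0) {$h$};
\node[above] at (1.7,1.3) {$\ell$};
\node[below] at (1.7,-1.3) {$r$};
\node at (0.65,0.9) {$a$};
\node at (2.75,0.9) {$b$};
\node at (2.75,-0.9) {$c$};
\node at (0.65,-0.9) {$d$};
\end{scope}}
\draw[->,thick] (0,0)--(3.4,0);
\node at (0.9,0.2) {$e$};
\node at (1.7,0.6) {$\nu_\ell$};
\node at (1.7,-0.6) {$\nu_r$};
\draw[->] (4.4,0)--(5.5,0);
\draw[->,thick] (8.2,-1.3)--(8.2,1.3);
\node at (8.4,0.55) {$f$};
\node at (7.5,0) {$\nu_t$};
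\node at (8.9,0) {$\nu_h$};
\end{tikzpicture}
\caption{A flip. Of the four sides, only $\ell h$ changes its orientation.}
\label{fig:flip}
\end{figure}

The \emph{super $\lambda$-length} $\lambda_{uv}$ of a diagonal $uv$ of a polygon is the value it receives from any sequence of moves that creates it. This is well defined; see \cite{PZ19} and \cite[Remark 4.3 and Appendix A]{MOZ21}. On a surface, Penner and Zeitlin define $\lambda$-lengths in the universal cover. Thus the super $\lambda$-length of an arc is that of a lift, computed in the polygon formed by the triangles which the lift crosses, with all data pulled back from the surface; see also \cite[Section 6]{MOZ23}.

\begin{remark}
Flips on the surface itself give the same value. Indeed, such a flip lifts to commuting flips in quadrilaterals with disjoint interiors. A given lifted arc depends on only finitely many of these, and they can all be carried out in one large polygon.
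\end{remark}

\section{Super Markov Numbers}\label{sec:markov}

Puncture the torus $\mathbb R^2/\mathbb Z^2$ at the origin. Triangulate it by a horizontal edge $x$ pointing west, a vertical edge $y$ pointing north, and an edge $z$ of slope $-1$ pointing southeast, all of $\lambda$-length $1$. In each unit square, the lower left triangle has $\mu$-invariant $\sigma$ and the upper right triangle has $\mu$-invariant $\theta$. This is the cyclic orientation of \cite{Mus25}: \emph{every edge has $\sigma$ on its right and $\theta$ on its left.}

Fix coprime integers $0<p\le q$, and let $\gamma_{p/q}$ be the arc given by the segment from $(0,0)$ to $(q,p)$. Its super $\lambda$-length is the \emph{super Markov number} $SM_{p/q}$. Setting $\sigma=\theta=0$ turns \eqref{eq:ptolemy} into the classical Ptolemy relation, and so turns $SM_{p/q}$ into the classical Markov number $M_{p/q}$.

The segment passes through $p+q-1$ unit squares and crosses $n=2(p+q)-3$ edges $\tau_1,\dots,\tau_n$, listed in order. The edge $\tau_k$ has label $z$ for odd $k$, and label $x$ or $y$ for even $k$. The \emph{snake graph} $G_{p/q}$ consists of $n$ square tiles, where tile $k$ is labeled $X$, $Y$ or $Z$ according to the label of $\tau_k$. Tile $k+1$ is glued to the north of tile $k$ if one of the two is an $X$, and to the east if one of the two is a $Y$.

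This is the graph built in \cite{Mus25} from the upper Christoffel path. The interior vertices of that path are the northwest corners of our $p+q-1$ squares, so its inner north and east steps record the crossings with $x$ and $y$.

A \emph{double dimer cover} of a graph is a multiset of edges meeting every vertex exactly twice. Its components are doubled edges and cycles. In a snake graph only consecutive tiles share an edge, so every cycle is the boundary $C_{ij}$ of a run of tiles $i,i+1,\dots,j$, and it passes through all vertices of these tiles. We call tiles $i$ and $j$ its \emph{end tiles}.

\begin{definition}\label{def:soul}
Let $\hat M_{p/q}$ be the following signed count of the double dimer covers of $G_{p/q}$ that have exactly one cycle, this cycle enclosing an odd number of tiles. Such a cover counts $+1$ if the end tiles of its cycle have the same label, and $-1$ if one is an $X$ and the other a $Y$.
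\end{definition}

\begin{theorem}[Musiker {\cite[Theorem 3.11]{Mus25}}]\label{thm:main}
For all coprime integers $0<p\le q$,
\[
SM_{p/q}=M_{p/q}+\hat M_{p/q}\,\sigma\theta .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given a set $S\subseteq\{1,\dots,n-1\}$ and even elements $w_{ij}$ for $1\le i\le j\le n$, the recurrence
\begin{equation}\label{eq:rec}
F_0=P_1=1,\qquad
F_k=F_{k-1}+P_k+\sum_{i=1}^{k}w_{ik}P_i,\qquad
P_{k+1}=\begin{cases}F_{k-1}&\text{if }k\in S,\\ P_k&\text{if }k\notin S\end{cases}
\end{equation}
determines $F_1,\dots,F_n$. We show that both sides of the theorem are computed by it.

\subsection{Adding tiles}
Take any snake graph with $n$ tiles, each to the north or east of the one before. The \emph{entry edge} of tile $k$ is the edge it shares with tile $k-1$, or its west edge if $k=1$. The opposite edge is its \emph{far edge}, and the other two are its \emph{side edges}. The graph is \emph{straight at $k$} if tile $k+1$ is glued to the far edge of tile $k$.

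Let $G_k$ be the union of the first $k$ tiles, and let $G_0$ be the entry edge of tile $1$. Let $H_k$ be $G_k$ with the four vertices of tile $k$ deleted. Weight each double dimer cover by the product of $w_{ij}$ over its cycles $C_{ij}$, and write $W(K)$ for the total weight of the covers of a subgraph $K$.

\begin{lemma}\label{lem:tiles}
The elements $F_k=W(G_k)$ and $P_k=W(H_k)$ satisfy \eqref{eq:rec}, where $S$ is the set of indices at which the graph is straight.
\end{lemma}

\begin{proof}
The single edge $G_0$ and the empty graph $H_1$ each have one cover. In a cover of $G_k$, consider the far edge of tile $k$. If it is used twice, the rest is a cover of $G_{k-1}$. If it is unused, both side edges are doubled and the rest is a cover of $H_k$. If it is used once, it lies on a cycle $C_{ik}$ and the rest is a cover of $H_i$. In each case the rest is arbitrary, which gives the formula for $F_k$.

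Next, $H_{k+1}$ is $G_k$ with both ends of the entry edge of tile $k+1$ deleted. If the graph is straight at $k$, this is $G_{k-1}$. Otherwise we have deleted both ends of a side edge of tile $k$. The other side edge then has an end of degree one and must be doubled, which leaves a cover of $H_k$.
\end{proof}

\subsection{Flipping edges}
Take any polygon made of triangles $\Delta_0,\dots,\Delta_n$, with $\mu$-invariants $\mu_0,\dots,\mu_n$, in which $\Delta_{k-1}$ and $\Delta_k$ share an edge $\tau_k$. Let all edges have $\lambda$-length $1$ and arbitrary orientations. Let $o$ be the vertex of $\Delta_0$ opposite $\tau_1$, and let $\tau_0$ be a side of $\Delta_0$ containing $o$.

Write $v_k$ for the vertex of $\Delta_k$ opposite $\tau_k$, and $u_k$ for the common end of $\tau_{k-1}$ and $\tau_k$. Then $\tau_k$ joins $u_k$ to $v_{k-1}$, and $u_{k+1}$ is one of these two vertices. Define
\[
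\delta_k=\begin{cases}+1&\text{if $\Delta_{k-1}$ is on the right of $\tau_k$,}\\-1&\text{if it is on the left,}\end{cases}
\qquad
s_k=\begin{cases}+1&\text{if $u_{k+1}$ is the tail of $\tau_k$,}\\-1&\text{if it is the head.}\end{cases}
\]

\begin{lemma}\label{lem:flips}
The elements $F_k=\lambda_{ov_k}$ and $P_k=\lambda_{ou_k}$ satisfy \eqref{eq:rec}, where $S=\{k:u_{k+1}\ne u_k\}$ and
\begin{equation}\label{eq:w}
w_{ij}=s_is_{i+1}\cdots s_{j-1}\;\delta_j\,\mu_{i-1}\mu_j .
\end{equation}
\end{lemma}

\begin{proof}
Only the formula for $F_k$ needs proof. Flip $\tau_1,\dots,\tau_n$ in this order. Whenever the flip of $\tau_k$ reverses $\tau_{k+1}$, restore it by a sign change in the new triangle with base $\tau_{k+1}$ and apex $o$. Thus, when its turn comes, $\tau_k$ has its original orientation and separates the untouched triangle $\Delta_k$ from the triangle $ou_kv_{k-1}$. Let $\xi_k$ be the $\mu$-invariant of the latter triangle at that moment, multiplied by $\sqrt{P_kF_{k-1}}$. In particular $\xi_1=\mu_0$.

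Apply \eqref{eq:ptolemy} to $\tau_k$, so that $f=F_k$. If $\delta_k=+1$, then $o=r$, $a=b=e=1$, $\nu_\ell=\mu_k$ and $\xi_k=\sqrt{cd}\,\nu_r$, and we get
\[
f=c+d+\xi_k\mu_k,\qquad \sqrt{df}\,\nu_t=d\mu_k+\xi_k,\qquad -\sqrt{cf}\,\nu_h=c\mu_k-\xi_k .
\]
If $\delta_k=-1$, then $o=\ell$, $c=d=e=1$, $\nu_r=\mu_k$ and $\xi_k=\sqrt{ab}\,\nu_\ell$, and we get
\[
f=a+b-\xi_k\mu_k,\qquad \sqrt{af}\,\nu_t=a\mu_k+\xi_k,\qquad \phantom{-}\sqrt{bf}\,\nu_h=b\mu_k-\xi_k .
\]
In either row, the first equation reads
\begin{equation}\label{eq:even}
F_k=F_{k-1}+P_k+\delta_k\,\xi_k\mu_k .
\end{equation}
For $k<n$, the element $\xi_{k+1}$ is the left side of the second equation if $u_{k+1}=t$, and of the third if $u_{k+1}=h$. The minus sign in front of $\sqrt{cf}$ accounts for our sign change, which is made exactly when $\tau_{k+1}=\ell h$, that is, when $o=r$ and $u_{k+1}=h$. So in all cases
\begin{equation}\label{eq:odd}
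\xi_{k+1}=P_{k+1}\mu_k+s_k\xi_k .
\end{equation}
Hence $\xi_k=\sum_{i=1}^k s_i\cdots s_{k-1}P_i\mu_{i-1}$, and substituting this in \eqref{eq:even} finishes the proof.
\end{proof}

\subsection{The signs on the torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:flips} to the triangles crossed by $\gamma_{p/q}$, with $o=(0,0)$ and $\tau_0$ the vertical side of $\Delta_0$. Apply Lemma \ref{lem:tiles} to $G_{p/q}$, with the weights \eqref{eq:w}.

The two sets $S$ agree. Indeed, $\tau_{k-1}$ and $\tau_{k+1}$ are sides of the parallelogram $\Delta_{k-1}\cup\Delta_k$, separated by its diagonal $\tau_k$. They meet $\tau_k$ at different ends exactly when they are parallel, that is, when they have the same label. By the gluing rule, this is also exactly when $G_{p/q}$ is straight at $k$. Therefore $SM_{p/q}=F_n=W(G_{p/q})$.

It remains to evaluate the weights. The $\mu_k$ alternate between $\sigma$ and $\theta$, so $w_{ij}=0$ when $j-i$ is odd. When $j-i$ is even we have $\delta_j\mu_{i-1}\mu_j=\delta_j\mu_{j-1}\mu_j=\sigma\theta$, because $\sigma$ is on the right of $\tau_j$. The sign $s_k$ is read off from the unit square containing $\Delta_k$:
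\[
\begin{array}{c|cccc}
\text{labels of }\tau_k,\tau_{k+1}&x,z&z,x&y,z&z,y\\ \hline
\text{the corner }u_{k+1}&\text{SE}&\text{NW}&\text{NW}&\text{SE}\\
s_k&+1&+1&-1&-1
\end{array}
\]
Thus $s_k=\chi_k\chi_{k+1}$, where $\chi_k=-1$ if tile $k$ is a $Y$ and $\chi_k=+1$ otherwise. The product in \eqref{eq:w} telescopes, leaving
\begin{equation}\label{eq:wtorus}
w_{ij}=\begin{cases}\chi_i\chi_j\,\sigma\theta&\text{if $j-i$ is even,}\\ 0&\text{if $j-i$ is odd.}\end{cases}
\end{equation}
For even $j-i$, the end tiles are both $Z$ or both in $\{X,Y\}$, so $\chi_i\chi_j$ is the sign in Definition \ref{def:soul}. The covers with one cycle therefore contribute $\hat M_{p/q}\,\sigma\theta$ to $W(G_{p/q})$. Those with more cycles contribute $0$, since $(\sigma\theta)^2=0$. Those with no cycle contribute the value of $SM_{p/q}$ at $\sigma=\theta=0$, which is $M_{p/q}$.
\end{proof}

\begin{example}
For $p/q=2/3$ the tiles are $ZYZXZYZ$ and $S=\{1,2,4,6\}$. With $\epsilon=\sigma\theta$, the recurrence gives
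\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
P_k&1&1&2+\epsilon&2+\epsilon&5+6\epsilon&5+6\epsilon&12+22\epsilon\\
F_k&2+\epsilon&3+2\epsilon&5+6\epsilon&7+8\epsilon&12+22\epsilon&17+32\epsilon&29+74\epsilon
\end{array}
\]
For comparison, a flip on the torus in the triangulation with $\lambda$-lengths $1$, $2+\epsilon$, $5+6\epsilon$ gives $SM_{2/3}=(2+\epsilon)^2+(5+6\epsilon)^2+(2+\epsilon)(5+6\epsilon)\epsilon=29+74\epsilon$.
\end{example}

\section{Further Applications}\label{sec:further}

\subsection{Arbitrary initial lengths}
Musiker notes in \cite[Remark 4.9]{Mus25} that his formula has a version in which the initial $\lambda$-lengths $x,y,z$ are variables. Our proof gives this version too. Label the horizontal and vertical edges of a tile by $y$ and $z$ for an $X$, by $z$ and $x$ for a $Y$, and by $y$ and $x$ for a $Z$. Keep the cycle weights \eqref{eq:wtorus}, and let each use of an edge multiply the weight of a cover by the square root of its label. Let $A_k$ be the $\lambda$-length of $\tau_k$, and put $\Pi_k=A_1\cdots A_k$.

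\begin{prop}
With these weights, the super $\lambda$-length of $\gamma_{p/q}$ is $W(G_{p/q})/\Pi_n$.
\end{prop}

\begin{proof}
Define $B_k$ by $A_{k-1}A_kB_k=xyz$. The sides $v_{k-1}v_k$ and $u_kv_k$ of $\Delta_k$ have $\lambda$-lengths $A_{k-1}$ and $B_k$. In the proof of Lemma \ref{lem:flips}, define $\xi_k$ using the factor $\sqrt{abcd}=\sqrt{A_{k-1}B_kP_kF_{k-1}}$. Then $\xi_1=B_1P_1\mu_0$. Multiplying the relevant odd relation in \eqref{eq:ptolemy} by $\sqrt{B_{k+1}P_{k+1}}$ gives $\xi_{k+1}=B_{k+1}P_{k+1}\mu_k+s_k\xi_k$. Hence
\begin{equation}\label{eq:weighted}
F_0=x,\qquad P_1=y,\qquad A_kF_k=B_kF_{k-1}+A_{k-1}P_k+\sum_{i=1}^k w_{ik}B_iP_i,
\end{equation}
and the rule for $P_{k+1}$ is unchanged.

In tile $k$, the entry and far edges have label $B_k$ and the side edges have label $A_{k-1}$. The edges of $C_{ik}$ thus contribute $B_iA_{i-1}\cdots A_{k-1}$, and the three cases of Lemma \ref{lem:tiles} give
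\[
W(G_k)=B_kW(G_{k-1})+A_{k-1}^2W(H_k)+\sum_{i=1}^k w_{ik}B_iA_{i-1}\cdots A_{k-1}W(H_i).
\]
Moreover $W(H_{k+1})$ equals $W(G_{k-1})$ if $k\in S$, and $A_{k-1}W(H_k)$ otherwise. Dividing by $\Pi_{k-1}$, we see that $W(G_k)/\Pi_k$ and $A_{k-1}W(H_k)/\Pi_{k-1}$ satisfy \eqref{eq:weighted} and the rule for $P_{k+1}$. They therefore equal $F_k$ and $P_k$.
\end{proof}

\subsection{Super annuli}
Lemmas \ref{lem:tiles} and \ref{lem:flips} make no reference to the torus. For unit initial $\lambda$-lengths, they give a double dimer formula with cycle weights \eqref{eq:w} for any orientation of the edges.

For example, take the annulus with three marked points in \cite[Section 6]{Mus25}. The arcs considered there cross edges $1,2,3,1,\dots$ and triangles $\sigma_3,\theta_1,\theta_2,\sigma_3,\dots$. Edge $1$ points to the inner boundary and has $\sigma_3$ on its right, while edges $2$ and $3$ point to the outer boundary. The pairs of consecutive edges $(1,2)$ and $(2,3)$ meet on the inner boundary, and $(3,1)$ meets on the outer one. The signs are therefore periodic, with $(\delta_1,\delta_2,\delta_3)=(+,-,-)$ and $(s_1,s_2,s_3)=(-,+,-)$. Since $s_1s_2s_3=1$, the weight of a cycle depends only on the labels of its end tiles:
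\[
\begin{array}{c|cccccc}
\text{first and last tile}&1,1&1,2&2,2&2,3&3,3&3,1\\ \hline
\text{weight}&\sigma_3\theta_1&\sigma_3\theta_2&\theta_2\theta_1&\sigma_3\theta_1&\sigma_3\theta_2&-\theta_2\theta_1
\end{array}
\]
The other three pairs have weight $0$. This recovers the sign rule of \cite[Proposition 6.3]{Mus25}.

\end{document}
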